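# Galois actions on stable curves and Tate modules over $p$-adic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stable reduction of a curve over a $p$-adic field $K$ carries an action of $G_K$, and this action determines the $\ell$-adic Tate module of the Jacobian. We prove that, conversely, every Galois action on a stable curve of genus $g<p(p-1)/2$ comes from a smooth curve over $K$. The same holds in every genus for ordinary stable curves and, when $p$ is odd, for hyperelliptic ones. No condition is imposed on $K$ or on the conductor of the action. This determines which $\ell$-adic representations are Tate modules of curves in these three classes.

We also show that the genera of curves of gonality at most $d$ with absolutely irreducible Tate module have positive density exactly when $d\ge p$. In particular, over every $2$-adic field there are hyperelliptic curves of every genus with this property.

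## 1. Introduction

Let $K$ be a finite extension of $\mathbb Q_p$ with residue field $k$, and let $\ell\ne p$ be prime. Which $\ell$-adic representations of $G_K$ occur as $V_\ell(C)=V_\ell(\operatorname{Jac}C)$ for a curve $C/K$ of genus $g$?

Konstantinou [Kon], building on restrictions found by A'Campo, determined the dimensions of the absolutely irreducible representations that occur. Here we ask for the representations themselves, irreducible or not. They are controlled by the Galois action on the stable reduction, so the problem is to decide which such actions arise.

### 1.1. Prescribing the stable reduction

A *$G_K$-curve* is a stable curve $X/\bar k$ of genus at least two with a semilinear action of $G_K$. We require the action to come by base change from a semilinear action of $\operatorname{Gal}(F/K)$ on a stable curve over the residue field of some finite Galois extension $F/K$. The stable reduction of a curve over $K$ is a $G_K$-curve.

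We call $X$ *ordinary* if all components of its normalisation $\widetilde X$ are ordinary. We call it *hyperelliptic* if it has an involution that commutes with $G_K$, has isolated fixed points, and has quotient of arithmetic genus zero.

**Theorem 1.1** (=Theorem 3.1). *Let $X$ be a $G_K$-curve of genus $g$. Suppose that one of the following holds:*

1. *$g<p(p-1)/2$;*
2. *$X$ is ordinary;*
3. *$p$ is odd and $X$ is hyperelliptic.*

*Then $X$ is isomorphic, as a $G_K$-curve, to the stable reduction of a curve $C/K$. In the third case, $C$ can be chosen geometrically hyperelliptic.*

Wild inertia can act non-trivially whenever $p\le2g+1$. In genus $g$, the first case covers all primes $p\ge\sqrt{2g}+1$, and hence most of the wild ones when $g$ is large. It includes genus two for every odd $p$, and all genera up to nine for every $p\ge5$. The second case allows $p=2$, and includes all curves with rational components.

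For example, let $X_0/k$ be a stable curve of genus $g<p(p-1)/2$. Every continuous homomorphism $G_K\to\operatorname{Aut}_k(X_0)$ twists $X_0$ into a $G_K$-curve, and the theorem realises all these twists. One cannot in general prove this by lifting $X_0$ together with its automorphisms and then twisting, because wild group actions often have no lift to characteristic zero [CGH].

Bisatt [Bis, §2] determined which cluster pictures come from polynomials over $K$ when $p$ exceeds the degree, so that inertia acts tamely. In the wild case, Lehr and Matignon [LM], Chrétien and Matignon [CM], and Chrétien [Chr] constructed $p$-cyclic covers of the line with maximal wild monodromy. In their work the monodromy extension is computed from the curve. In Theorem 1.1, the field, the extension and the action are all prescribed in advance.

We do not know whether every $G_K$-curve is a stable reduction. Our method first fails in genus $p(p-1)/2$, at the curve $y^p+y=x^{p+1}$ for odd $p$. It also does not treat all hyperelliptic $G_K$-curves when $p=2$.

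### 1.2. Tate modules of curves

Let $\Upsilon$ be the dual graph of a $G_K$-curve $X$, and let $E_\pi/K$ be the Tate curve whose parameter is a uniformiser $\pi$. Put
$$V_\ell(X)=V_\ell(\operatorname{Pic}^0\widetilde X)\ \oplus\ \bigl(H_1(\Upsilon,\mathbb Z)\otimes V_\ell(E_\pi)\bigr).$$

**Corollary 1.2** (=Corollary 3.5). *Let $g\ge2$, and let $V$ be an $\ell$-adic representation of $G_K$.*

1. *If $g<p(p-1)/2$, then $V$ is the Tate module of a curve of genus $g$ over $K$ if and only if $V\cong V_\ell(X)$ for a $G_K$-curve $X$ of genus $g$.*
2. *$V$ is the Tate module of a curve of genus $g$ with ordinary stable reduction if and only if $V\cong V_\ell(X)$ for an ordinary $G_K$-curve $X$ of genus $g$.*
3. *If $p$ is odd, then $V$ is the Tate module of a geometrically hyperelliptic curve of genus $g$ if and only if $V\cong V_\ell(X)$ for a hyperelliptic $G_K$-curve $X$ of genus $g$.*

The criterion describes the whole representation, including Frobenius and the monodromy operator. It has to involve curves over finite fields, as the case of good reduction already shows. It does not involve the higher ramification filtration of $G_K$.

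### 1.3. Gonality and absolute irreducibility

By [Kon, Thm. 1.1], a curve of genus $g$ with wildly ramified, absolutely irreducible Tate module exists exactly when $(p-1)\mid2g$. For odd $p$, hyperelliptic curves account for only a set of genera of density zero [Kon, Cor. 1.4]. The next theorem locates the gonality at which this sparsity ends.

**Theorem 1.3** (=Theorems 4.1 and 5.1). *Let $g\ge1$.*

1. *If $(p-1)\mid2g$, there is a curve $C/K$ of genus $g$ and gonality at most $p$ such that $V_\ell(C)$ is wildly ramified and absolutely irreducible.*
2. *Let $2\le d<p$ and $g>(d-1)^2$. If a curve $C/K$ of genus $g$ and gonality at most $d$ has wildly ramified, absolutely irreducible Tate module, then $2g+2d-2$ is a sum of $2d-2$ powers of $p$, where $p^0$ is allowed.*

With at most four exceptional genera for each odd $p$, the curves in the first part have explicit equations. For instance,
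$$y^3+y=\frac{x^4}{12}+\frac13+\frac1x$$
has genus five and absolutely irreducible Tate module over $\mathbb Q_3$.

**Corollary 1.4** (=Corollary 5.2). *Let $d\ge2$. Consider the genera of curves over $K$ that have gonality at most $d$ and absolutely irreducible Tate module. This set has density zero if $d<p$. If $d\ge p$, it has density $2/(p-1)$ for odd $p$, and it contains every positive integer for $p=2$.*

### 1.4. Methods and organisation of the paper

A group action that cannot be lifted linearly may still be lifted semilinearly. The following example shows how.

**Example 1.5.** Let $p$ be odd, and let $K/\mathbb Q_p$ be unramified quadratic. The translation action of $\mathbb F_{p^2}$ on $\mathbb P^1$ does not lift to characteristic zero, where $\operatorname{PGL}_2$ has no subgroup $(\mathbb Z/p)^2$. Now let $\alpha$ be a root of $T^{p^2}-T-1/p$. The differences $\alpha-\sigma\alpha$ are integral, and their reductions run through $\mathbb F_{p^2}$. Thus the unit disc about $\alpha$ is Galois-stable, and $G_K$ acts on its reduction through the full translation group.

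In §2 we extend this example to every elementary abelian extension and every translation action. Taking roots of order prime to $p$ then gives a class of liftable actions on formal discs. Obus and Wewers [OW, §4] showed that semilinear lifts of weakly ramified actions come from the projective line. We need the complementary statement, that a lift exists for each prescribed action and extension.

In §3 we patch these discs into curves, using a semilinear form of the local–global argument of Bertin and Mézard [BM]. We then glue the components and smooth the result. This last step adapts the smoothing argument of [Kon, §6.2], which is credited there to a MathOverflow answer.

The restriction in Theorem 1.3 is proved in §4, and the constructions are given in §5.

### 1.5. Notation

We normalise the valuation $v$ on $\overline K$ by $v(\pi)=1$, and put $e=v(p)$. We write $\mathfrak m$ for its maximal ideal and $K^{\mathrm{nr}}$ for the maximal unramified extension of $K$. For a $p$-adic field $F$, the symbols $\mathcal O_F,\mathfrak m_F,k_F,I_F,P_F$ denote its ring of integers, maximal ideal, residue field, inertia group and wild inertia group.

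Curves are smooth, projective and geometrically connected unless stated otherwise. Gonality is measured over $\overline K$. Groups act on functions, and an action on an algebra is *semilinear* if it extends the given action on the coefficient ring. A finite $p$-group of automorphisms of $\bar k[[t]]$ is *weakly ramified* if its second ramification group is trivial.

If $X$ is the geometric special fibre of a Galois-stable semistable model of $C$, then
$$V_\ell(C)\cong V_\ell(X).\tag{1.1}$$
Indeed, by [DDM, Cor. 1.6], the representation $V_\ell(C)$ has a $G_K$-stable filtration with graded pieces $H^1(\Upsilon,\mathbb Q_\ell)(1)$, $V_\ell(\operatorname{Pic}^0\widetilde X)$ and $H_1(\Upsilon,\mathbb Q_\ell)$. Their Frobenius weights are distinct, and the monodromy operator identifies the outer two up to a Tate twist. This gives (1.1).

## 2. Semilinear actions on discs

We introduce the local actions that occur in Theorem 1.1 and show that they lift.

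We will use the following averaging remark twice. Let a finite group $\Delta$ act on a local ring $R$ of residue characteristic $p$, and suppose that the subgroup acting trivially on the residue field has order prime to $p$. Then $R$ contains an element of trace one. Hence taking $\Delta$-invariants is exact on semilinear $R$-modules, and their higher cohomology vanishes.

### 2.1. Lifting additive characters

**Lemma 2.1.** *Let $F/E$ be a totally ramified Galois extension of $p$-adic fields whose group $P$ is an elementary abelian $p$-group. There is $\beta\in F^\times$ such that*
$$H^1(P,\beta\mathcal O_F)\longrightarrow H^1(P,\beta\mathcal O_F/\beta\mathfrak m_F)\cong\operatorname{Hom}(P,k_F)$$
*is surjective.*

*Proof.* The map is $\mathcal O_E$-linear and $k_E=k_F$. It therefore suffices to lift a non-zero multiple of each member of some basis of $\operatorname{Hom}(P,\mathbb F_p)$.

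Let $w$ be the valuation normalised on $E$, and put $\epsilon=w(p)/(p-1)$. A non-zero character $\chi$ cuts out an extension $E_\chi/E$ of degree $p$, with uniformiser $\varpi_\chi$ and ramification break $s_\chi$. Thus $w(\sigma\varpi_\chi/\varpi_\chi-1)=s_\chi/p$ when $\chi(\sigma)\ne0$.

Call $\chi$ *exceptional* if $p\mid s_\chi$. By [FV, III.2.3], a non-exceptional character has $s_\chi<p\epsilon$. If $\chi$ is exceptional, then $s_\chi=p\epsilon$, the field $E$ contains $\mu_p$, and $E_\chi$ is generated by a $p$th root of an element whose valuation is prime to $p$. In that case, the Kummer characters attached to units form a subgroup of index $p$ that contains no exceptional character. We can therefore choose a basis $\chi_1,\dots,\chi_n$ in which only $\chi_1$ may be exceptional.

For non-exceptional $\chi_i$, put $z_i=\varpi_{\chi_i}^{-s_{\chi_i}}$. Then $w(z_i)>-\epsilon$. Since $p\nmid s_{\chi_i}$, the difference $\sigma z_i-z_i$ is a unit whenever $\chi_i(\sigma)\ne0$. So $\sigma\mapsto\sigma z_i-z_i$ is an $\mathcal O_F$-valued cocycle that reduces to a non-zero multiple of $\chi_i$. If $\chi_1$ is not exceptional, we take $\beta=1$.

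Otherwise take $\beta=\varpi_{\chi_1}$, and put $\lambda=\zeta_p-1\in E$, so that $w(\lambda)=\epsilon$. The cocycle $\sigma\mapsto(\sigma\beta-\beta)/\lambda$ takes values in $\beta\mathcal O_F$ and reduces to a non-zero multiple of $\chi_1$. For $i\ge2$, we have
$$\sigma(\beta z_i)-\beta z_i=\beta(\sigma z_i-z_i)+(\sigma\beta-\beta)\,\sigma z_i.$$
The last term lies in $\beta\mathfrak m_F$, because $w(z_i)>-\epsilon$. This cocycle therefore also takes values in $\beta\mathcal O_F$, and it reduces to a non-zero multiple of $\chi_i$. $\square$

### 2.2. Elementary actions

Let $\kappa$ be a subfield of $\bar k$. We call a semilinear action on $\kappa[[t]]$ *elementary* if it preserves the space $\kappa+\kappa y$ for some $y\in\kappa((t))$ with a pole of order prime to $p$.

**Lemma 2.2.** *Let $X$ be a $G_K$-curve, let $x$ be a closed point of $\widetilde X$, and let $D\subset G_K$ be its stabiliser. Let $P$ be the image of $D\cap P_K$ in the automorphism group of $\widehat{\mathcal O}_x=\bar k[[t]]$. If $|P|\le p$, or if $P$ is weakly ramified, then the action of $D$ is elementary.*

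*Proof.* Inertia acts tamely on $L=\bar k((t))^P$. By the averaging remark, applied over a finite field of definition, the projection from the maximal ideal of $L$ to its cotangent line has an equivariant splitting. So $L=\bar k((s))$ with $\sigma s\in\bar ks$ for all $\sigma\in D$. If $P=1$, we take $y=1/s$.

In the other cases $P$ is elementary abelian. The space
$$R=\bigoplus_{j>0,\ p\nmid j}\bar k\,s^{-j}$$
is a $D$-stable complement to $\{z^p-z:z\in L\}$ in $L$. Hence
$$\Lambda=\{y\in\bar k((t)):y^p-y\in R\}$$
is $D$-stable, and Artin–Schreier theory gives $\Lambda/\mathbb F_p\cong\operatorname{Hom}(P,\mathbb F_p)$.

If $|P|=p$, take any $y\in\Lambda\setminus\mathbb F_p$. Its pole order equals the degree of $y^p-y$ in $1/s$, which is prime to $p$.

If $P$ is weakly ramified, then $y^p-y\in\bar ks^{-1}$ for every $y\in\Lambda$. The field $\bar k(s,\Lambda)$ is therefore a $P$-extension of $\bar k(s)$ that is unramified away from $s=0$, and totally and weakly ramified there. It has genus zero by the Riemann–Hurwitz formula. Choose a generator $y$ with its pole at the ramified place. The group $D$ preserves both the field and this place, so it preserves $\bar k+\bar ky$. $\square$

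**Proposition 2.3.** *Let a finite group $D$ act on a $p$-adic field $F$ with kernel of order prime to $p$. Suppose that $D$ acts faithfully and semilinearly on $k_F[[t]]$, and that this action is elementary. After a change of uniformiser, it lifts to a semilinear action on $\mathcal O_F[[t]]$ that preserves the ideal $(t)$.*

*Proof.* After scaling $y$ and changing $t$, we may assume that $y=t^{-m}$ with $p\nmid m$. Write $\sigma y=a_\sigma(y+b_\sigma)$. Then
$$a_{\sigma\tau}=a_\sigma\,\sigma(a_\tau),\qquad b_{\sigma\tau}=b_\sigma+a_\sigma^{-1}\sigma(b_\tau).\tag{2.1}$$

Let $P$ be the wild ramification group of the action on $k_F[[t]]$. It is normal in $D$. On $P$ we have $a=1$, and $b$ is an injective homomorphism to $k_F$, so $P$ is elementary abelian. It acts faithfully on $F$ and trivially on $k_F$. Choose $\beta$ for $F/F^P$ as in Lemma 2.1.

Put $c_\sigma=\beta/\sigma\beta$ and $A_\sigma=c_\sigma\,[a_\sigma/\bar c_\sigma]$, where brackets denote the Teichmüller lift. Then $A$ is a cocycle on $D$ that lifts $a$ and agrees with $c$ on $P$.

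Let $M$ be $\mathcal O_F$ with the action $\sigma*z=A_\sigma^{-1}\sigma(z)$. Multiplication by $\beta$ identifies $M$ with $\beta\mathcal O_F$ as a $P$-module. Thus $H^1(P,M)\to H^1(P,M/\mathfrak m_FM)$ is surjective. The averaging remark for $D/P$ acting on $\mathcal O_{F^P}$, together with inflation–restriction, shows that
$$H^1(D,M)\longrightarrow H^1(D,M/\mathfrak m_FM)$$
is surjective. Coboundaries also lift, so $b$ lifts to a cocycle $B:D\to M$. The pair $(A,B)$ satisfies the relations (2.1).

On $k_F[[t]]$ we have $\sigma t=u_\sigma t(1+b_\sigma t^m)^{-1/m}$ with $u_\sigma^{-m}=a_\sigma$. By Hensel's lemma, $u_\sigma$ has a unique lift $U_\sigma$ with $U_\sigma^{-m}=A_\sigma$. Define semilinear automorphisms of $\mathcal O_F[[t]]$ by
$$\sigma t=U_\sigma\,t\,(1+B_\sigma t^m)^{-1/m}.$$
By (2.1), the series $(\sigma\tau)(t)$ and $\sigma(\tau(t))$ have the same $m$th power. They also have the same non-zero reduction. As $p\nmid m$, they are equal, and we have the required action. $\square$

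## 3. Realisations of Galois actions

We first state the realisation theorem and reduce it to a statement about elementary actions, which is proved in §3.2.

**Theorem 3.1.** *Let $X$ be a $G_K$-curve of genus $g$. Suppose that $g<p(p-1)/2$, or that $X$ is ordinary, or that $p$ is odd and $X$ is hyperelliptic. Then $X$ is the stable reduction of a curve over $K$, which can be chosen geometrically hyperelliptic in the last case.*

*Proof.* By Proposition 3.4, it suffices to show that the stabiliser of each closed point $x\in\widetilde X$ acts elementarily. Let $Y$ be the component of $\widetilde X$ containing $x$, and let $h\le g$ be its genus. Let $P$ be as in Lemma 2.2, with lower ramification groups $P_i$.

Suppose that $g<p(p-1)/2$. The Riemann–Hurwitz formula for $Y\to Y/P$ gives
$$2h\ge\sum_{i\ge2}(|P_i|-1).$$
Assume that $|P|\ge p^2$ and $P_2\ne1$. If $P_2=P$, the sum is at least $p^2-1$. Otherwise $1$ is a jump of the filtration. All jumps are congruent modulo $p$ [Ser, IV, Prop. 11], so $P_2=\dots=P_{p+1}$ and the sum is at least $p(p-1)$. Both bounds contradict the hypothesis on $g$. Hence Lemma 2.2 applies.

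If $Y$ is ordinary, comparing the Deuring–Shafarevich and Riemann–Hurwitz formulae for $Y\to Y/P$ gives $P_2=1$; see [Nak, Thm. 2]. Again Lemma 2.2 applies.

In the hyperelliptic case, let $\iota$ be the involution and work with $G_K\times\langle\iota\rangle$. The quotient of $Y$ by its stabiliser in $\langle\iota\rangle$ is a projective line. Choose a coordinate $y$ on this line with its pole at the image of $x$. The stabiliser of $x$ preserves $\bar k+\bar ky$, and the pole of $y$ at $x$ has order one or two. $\square$

### 3.1. Lifting pointed curves

**Proposition 3.2.** *Let a finite group $\Gamma$ act on a $p$-adic field $F$ with kernel of order prime to $p$, and let it act faithfully and semilinearly on a curve $Y/k_F$. Let $S\subset Y(k_F)$ be a non-empty $\Gamma$-stable set that contains every point with non-trivial inertia group. Suppose that the stabiliser of each $x\in S$ acts elementarily on $\widehat{\mathcal O}_x$.*

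*Then $(Y,S)$ lifts to a smooth projective pointed curve over $\mathcal O_F$ with a semilinear $\Gamma$-action lifting the given one.*

*Proof.* Put $R_n=\mathcal O_F/\mathfrak m_F^n$ and $U=Y\setminus S$. The map $U\to U/\Gamma$ is a finite étale Galois cover of a smooth affine curve over $k_F^\Gamma$. Lift the base to a smooth formal scheme over $W(k_F^\Gamma)$. The cover then lifts uniquely, with its $\Gamma$-action, to a smooth formal scheme over $W(k_F)$. Extending scalars gives compatible smooth lifts $U_n=\operatorname{Spec}B_n$ over $R_n$ with semilinear $\Gamma$-actions.

Fix $x\in S$, with stabiliser $D$, and give $R_n((t))$ the action of Proposition 2.3. We claim that the expansion map $B_1\to k_F((t))$ at $x$ lifts to compatible $D$-equivariant maps $i_x:B_n\to R_n((t))$.

Suppose that $i_x$ has been constructed at level $n$. Since $B_{n+1}$ is smooth, its lifts to level $n+1$ form a non-empty torsor under
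$$\operatorname{Der}_{k_F}\bigl(B_1,k_F((t))\bigr)\otimes_{k_F}\mathfrak m_F^n/\mathfrak m_F^{n+1}.$$
This is a $k_F((t))$-vector space with a semilinear $D$-action, and $D$ acts faithfully on $k_F((t))$. Its first cohomology therefore vanishes by Hilbert's Theorem 90. So the torsor has a fixed point, which proves the claim.

Make this construction for one point in each orbit on $S$, and transport it to the other points by $\Gamma$. The maps $i_x$ extend to non-empty open subsets of $U_n$. For $V\subset Y$ open, define
$$\mathcal O_n(V)=\ker\Bigl(\mathcal O_{U_n}(V\cap U)\longrightarrow\bigoplus_{x\in V\cap S}R_n((t_x))/R_n[[t_x]]\Bigr).$$
This is a sheaf of $R_n$-algebras with an action of $\Gamma$.

For affine $V$, the displayed map is a map of flat $R_n$-modules that is surjective modulo $\mathfrak m_F$. It is therefore surjective, and its kernel is flat and compatible with reduction. Hence the schemes $(Y,\mathcal O_n)$ form a compatible system of flat lifts of $Y$. Evaluation at $t_x=0$ defines sections, which $\Gamma$ permutes. Their sum is ample, so Grothendieck's existence theorem algebraises the curve, the sections and the action. $\square$

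### 3.2. Gluing and smoothing

To treat all cases together, let $H$ be the trivial group or, when $p$ is odd and $X$ is hyperelliptic, the group $\langle\iota\rangle$.

**Lemma 3.3.** *Let $F/K$ be finite Galois. Let $\mathcal X/\mathcal O_F$ be a stable curve, possibly with singular generic fibre, carrying a semilinear action of $\operatorname{Gal}(F/K)\times H$. Suppose that its geometric special fibre is equivariantly isomorphic to $X$. Then $X$ is the stable reduction of a smooth curve over $K$, which can be chosen geometrically hyperelliptic if $H\ne1$.*

*Proof.* The generic fibre descends to a stable curve $C_0/K$ with an action of $H$. Let $\mathcal H$ be the scheme of tricanonically embedded stable curves in $\mathbb P^N$, where $N=5g-6$. It is smooth, and its tangent space at any point surjects onto the direct sum of the smoothing lines of the nodes [DM, §1]. A basis of $H^0(C_0,\omega^{\otimes3})$ gives a point $h_0\in\mathcal H(K)$.

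Let $\gamma\in\operatorname{PGL}_{N+1}(F)$ be the change of coordinates to an $\mathcal O_F$-basis of $H^0(\mathcal X,\omega^{\otimes3})$. Then $\gamma h_0\in\mathcal H(\mathcal O_F)$ represents $\mathcal X$. Since this lattice is Galois-stable, $u_\sigma=\gamma\,\sigma(\gamma)^{-1}$ belongs to $\operatorname{PGL}_{N+1}(\mathcal O_F)$. The Galois action on $\mathcal X$ is the restriction of the action $u_\sigma\circ\sigma$ on $\mathbb P^N_{\mathcal O_F}$.

If $h\in\mathcal H(K)$ is close enough to $h_0$, then $\gamma h$ is integral and has the same reduction as $\gamma h_0$. It defines a stable model of $(C_h)_F$, on which Galois again acts by $u_\sigma\circ\sigma$. So $C_h$ has stable reduction $X$ as a $G_K$-curve. The singular curves form a nowhere dense closed subset of the smooth scheme $\mathcal H_K$. By the implicit function theorem, we can choose $h$ with $C_h$ smooth.

If $H\ne1$, then $\iota$ acts on $\mathbb P^N_K$, and we use the smooth fixed scheme $\mathcal H_K^\iota$ instead. At a node fixed by $\iota$, the action in suitable local coordinates is $(u,w)\mapsto(-u,-w)$ or $(u,w)\mapsto(w,u)$. Both act trivially on the smoothing line. The remaining nodes are exchanged in pairs. Hence some invariant tangent vector smooths every node, and we can choose $h\in\mathcal H^\iota(K)$ with $C_h$ smooth.

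The dimension of $H^1(\mathcal O)^\iota$ is locally constant in families over $\mathbb Z[1/2]$, and it is zero for $X$. Thus $C_h/\iota$ has genus zero. $\square$

**Proposition 3.4.** *Let $X$ be a $G_K$-curve. Suppose that the stabiliser in $G_K\times H$ of every closed point $x\in\widetilde X$ acts elementarily on $\widehat{\mathcal O}_x$. Then $X$ is the stable reduction of a curve over $K$, which can be chosen geometrically hyperelliptic if $H\ne1$.*

*Proof.* Choose a finite stable set $S\subset\widetilde X$ that meets every component and contains the points above the nodes. We also require it to contain the fixed points of every non-trivial automorphism of a component induced by $I_K\times H$.

Choose a finite Galois extension $F/K$ such that $X$ with its action, its components and the points of $S$ are defined over $k_F$. For $x\in S$, normalise the function $y$ to have leading coefficient one and constant term zero, with respect to a $k_F$-rational uniformiser. It is then fixed by $G_F$. So the local actions are already elementary over $k_F$.

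Put $\Gamma=\operatorname{Gal}(F/K)\times H$. Let $Y/k_F$ be a component of $\widetilde X$, let $\Gamma_Y$ be its stabiliser, and let $N$ be the kernel of the action of $\Gamma_Y$ on $Y$. The field $F^N$ has residue field $k_F$. The kernel of the action of $\Gamma_Y/N$ on $F^N$ is the image of $H\cap\Gamma_Y$, which has order prime to $p$.

Proposition 3.2 therefore lifts $(Y,S\cap Y)$ equivariantly over $\mathcal O_{F^N}$. Extend scalars to $\mathcal O_F$. Doing this for one component in each orbit, and taking conjugates, gives a $\Gamma$-equivariant lift of $(\widetilde X,S)$.

For each node of $X$, identify the two sections that lift its preimages. The result is a stable curve over $\mathcal O_F$ with a semilinear $\Gamma$-action and special fibre $X$. Lemma 3.3 completes the proof. $\square$

### 3.3. Tate modules

**Corollary 3.5.** *The three equivalences of Corollary 1.2 hold.*

*Proof.* Sufficiency follows from Theorem 3.1 and (1.1). For necessity, apply (1.1) to the stable reduction $X$.

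In the hyperelliptic case, the involution is defined over $K$, so it extends to the stable model and commutes with Galois. Since $p$ is odd, its fixed locus on the smooth part of the model is smooth over the base, so it fixes no component of $X$ pointwise. Also $H^1(X,\mathcal O)^\iota=0$. Thus $X$ is hyperelliptic. $\square$

## 4. Curves of gonality less than $p$

For covers of the line of degree less than $p$, wild inertia is governed by its action on the branch points. This is familiar for hyperelliptic curves [DDMM], and Spencer [Spe] proved the corresponding statement for conductors. We use the same principle to restrict the genus.

**Theorem 4.1.** *Let $2\le d<p$. Let $C/K$ have genus $g>(d-1)^2$ and gonality at most $d$. If $V_\ell(C)$ is wildly ramified and absolutely irreducible, then $2g+2d-2$ is a sum of $2d-2$ powers of $p$.*

We first find a map defined over $K$.

**Lemma 4.2.** *Under these hypotheses, there is a $K$-morphism of degree at most $d$ from $C$ onto a curve of genus zero.*

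*Proof.* Let $f_1,\dots,f_n$ be the Galois conjugates of a non-constant function of degree at most $d$. Let $g_i$ be the genus of $L_i=\overline K(f_1,\dots,f_i)$, and put $d_i=[\overline K(C):L_i]$. The Castelnuovo–Severi inequality gives
$$d_{i+1}g_{i+1}\le d_ig_i+(d_i-d_{i+1})(d-1).$$
Since $g_1=0$, we obtain $d_ng_n\le(d-1)^2<g$. Hence $d_n>1$.

The field $L_n$ is Galois-stable, so it defines a $K$-morphism $C\to Q$ of degree $d_n\le d$. Then $V_\ell(Q)$ is a proper subrepresentation of $V_\ell(C)$, and so it is zero. $\square$

*Proof of Theorem 4.1.* Let $C\to Q$ be the map of Lemma 4.2. We may assume that its degree is $d$, since extra summands $p^0$ account for any difference.

Its Galois closure has degree prime to $p$. Over a suitable Galois extension $F/K$, the stable model of $Q$ marked at the branch points therefore has semistable normalisation in $C$. On special fibres this gives an admissible cover $X\to Z$; see [LL, §2] and [ACV]. We use the following properties of such a cover:

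- it is separable on each component;
- the preimages of nodes are exactly the nodes, and the two branches at a node have the same ramification index;
- its smooth ramification points correspond to those of $C\to Q$, with the same indices.

Let $P$ be the wild inertia group of $F/K$. It acts on $X\to Z$. Since $P_K$ is normal in $G_K$ and acts non-trivially, $V_\ell(C)^{P_K}=0$. By (1.1) and irreducibility, the dual graph of $X$ is a tree. Also, each component $Y$ has quotient of genus zero under its stabiliser $P_Y$.

A point or component of $Z$ has fewer than $p$ preimages, so its stabiliser in $P$ fixes each of them. Let $Y_0$ be the image of $Y$, and let $m_Y<p$ be the degree of $Y\to Y_0$. The actions of $P_Y$ on $Y$ and $Y_0$ have the same kernel. It follows that $Y/P_Y\to Y_0/P_Y$ is a tame map of degree $m_Y$, with the same ramification indices $e_y$ as $Y\to Y_0$. Both quotients are rational, so
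$$\sum_{y\in Y/P_Y}(e_y-1)=2m_Y-2.\tag{4.1}$$

Let $n$ and $n_0$ be the numbers of $P$-orbits of components of $X$ and $Z$. Since $p$ is odd, $P$ inverts no edge of either tree. The quotient graphs are therefore trees, with $n-1$ and $n_0-1$ edges.

Sum (4.1) over the orbits of components. The right side becomes $2dn_0-2n$. On the left, the nodes contribute $2\bigl(d(n_0-1)-(n-1)\bigr)$. Hence
$$\sum_O(e_O-1)=2d-2,$$
where $O$ runs over the $P$-orbits of ramification points of $C\to Q$. The Riemann–Hurwitz formula for $C\to Q$ reads
$$\sum_O(e_O-1)\,|O|=2g+2d-2.$$
Each $|O|$ is a power of $p$, and the theorem follows. $\square$

## 5. Realisations by curves of gonality at most $p$

**Theorem 5.1.** *If $g\ge1$ and $(p-1)\mid2g$, there is a curve $C/K$ of genus $g$ and gonality at most $p$ such that $V_\ell(C)$ is wildly ramified and absolutely irreducible.*

*Proof.* For $p=2$, this is Proposition 5.6. For odd $p$, put $r=2g/(p-1)$. If $r\ge5$, apply Proposition 5.5. If $r\le4$, every curve of genus $g$ has gonality at most $\lfloor(g+3)/2\rfloor\le p$, so [Kon, Thm. 1.1] suffices. $\square$

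**Corollary 5.2.** *The assertions of Corollary 1.4 hold.*

*Proof.* By [Kon, Thm. 1.1], a tamely ramified, absolutely irreducible Tate module has dimension $\nu^{a-1}(\nu-1)$ for some prime $\nu$ and some $a\ge1$. These integers have density zero. For $d<p$, Theorem 4.1 leaves $O((\log T)^{2d-2})$ wild genera up to $T$. For $d\ge p$, Theorem 5.1 and [Kon, Thm. 1.1] show that the wild genera are exactly those with $(p-1)\mid2g$. $\square$

In both constructions, the components of positive genus in the stable reduction lie above the critical points of a function. This is the picture for $p$-cyclic covers studied in [LM], although our covers are not Galois when $p$ is odd. The following lemma shows that it is enough to find these components.

**Lemma 5.3.** *Let $w_1,\dots,w_r$ be distinct valuations of $\overline K(C)$ that extend $v$ and form a single $G_K$-orbit. Suppose that their residue fields are function fields of curves $Y_i/\bar k$ of positive genus, and that $\sum g(Y_i)\ge g(C)$. Then equality holds, and $V_\ell(C)$ is induced from the representation $V_\ell(Y_1)$ of the stabiliser of $w_1$.*

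*Proof.* Over a large enough Galois extension, there is a Galois-stable semistable model in which every $w_i$ defines a component. The genus formula for its special fibre forces equality. It also shows that all other components are rational and that the dual graph is a tree. Now apply (1.1). $\square$

### 5.1. Odd residue characteristic

We use Artin–Schreier equations in characteristic zero, which go back to MacKenzie and Whaples [MW]. Let $L/K^{\mathrm{nr}}$ be finite, let $a\in L$ satisfy $v(a)\ge-1$, and let $\theta^p-\theta=a$. Then $v(\theta)\ge-1/p$, so
$$(\theta+W)^p-(\theta+W)-a\equiv W^p-W\pmod{\mathfrak m}.\tag{5.1}$$
Thus $\psi_a(\sigma)=\sigma\theta-\theta\bmod\mathfrak m$ defines a character $G_L\to\mathbb F_p$. By Hensel's lemma, it depends only on $a$ modulo $\mathfrak m$.

**Lemma 5.4.** *These characters have the following properties.*

1. *If $v(a')>-1$, then $\psi_{a+a'}=\psi_a+\psi_{a'}$.*
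2. *If $v(a^p)>-1$, then $\psi_{a^p}=\psi_a$.*
3. *If $\zeta\in\mu_{p-1}$, then $\psi_{\zeta a}=\bar\zeta\psi_a$.*
4. *If the normalised valuation of $a$ in $L$ is $-n$, with $n>0$ prime to $p$, then $\psi_a$ has Swan conductor $n$.*

*Proof.* Let $\theta'$ be a root for $a'$. The elements $\theta+\theta'$, $\theta+a$ and $\zeta\theta$ solve the equations for $a+a'$, $a^p$ and $\zeta a$ modulo $\mathfrak m$, since all mixed binomial terms have valuation greater than $e-1\ge0$. This proves the first three assertions.

For the last, $\theta$ has normalised valuation $-n$ in $L(\theta)$, while $\sigma\theta-\theta$ is a unit for every non-trivial automorphism $\sigma$. Since $p\nmid n$, the ramification break is $n$. $\square$

Let $p$ be odd and $r\ge5$. Define $\phi\in K(x)$ and an Eisenstein polynomial $h$ by the following table, in which $\alpha$ is a root of $h$.

| Case | $r\bmod p$ | $\phi(x)$ | $h(x)$ | $\phi(\alpha)\bmod\mathfrak m$ |
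|---|---|---|---|---|
| A | not $0$ or $1$ | $\dfrac{x^{r-1}}{(r-1)\pi}+\dfrac1x$ | $x^r-\pi$ | $\dfrac r{r-1}\,\alpha^{-1}$ |
| B | $1$ | $\dfrac{x^{r+1}}{(r+1)\pi^2}-\dfrac x\pi$ | $x^r-\pi$ | $-\dfrac r{r+1}\,\alpha^{1-r}$ |
| C | $0$ | $\dfrac{x^{r+1}}{(r+1)\pi^2}-\dfrac{x^2}{2\pi}-\dfrac x\pi$ | $x^r-\pi x-\pi$ | $\dfrac{\alpha^2}{2\pi}$ |

We have $\phi'=h/(\pi x^2)$ in case A, and $\phi'=h/\pi^2$ in the other cases.

**Proposition 5.5.** *Let $b\in W(k)^\times$ reduce to a generator of $k^\times$. The curve*
$$C:\ y^p-by=\pi^{-1}+\phi(x)$$
*has genus $r(p-1)/2$, and $V_\ell(C)$ is wildly ramified and absolutely irreducible.*

*Proof. The genus.* The poles of $\phi$ have order prime to $p$, so the degree $p$ map $x$ is totally ramified above them. In particular, $C$ is geometrically irreducible. All other ramification is simple and occurs where $py^{p-1}=b$, which gives at most $(p-1)\deg\phi$ points. In each case, the Riemann–Hurwitz formula gives $2g(C)\le r(p-1)$.

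*The components.* Choose $c\in K^{\mathrm{nr}}$ with $c^{p-1}=b$. Write
$$\phi(\alpha+z)=\phi(\alpha)+\sum_{i\ge2}\phi_iz^i,$$
and choose $\rho$ with $\phi_2\rho^2=c^p$. Let $\mu$ be the least valuation of a monomial of $\phi$ evaluated at $\alpha$, and put $\delta=v(\rho/\alpha)$. Then $v(\phi_i\rho^i)\ge\mu+i\delta$.

We have $v(\alpha)=1/r$. The valuation of $h'(\alpha)$ is $1-1/r$ in cases A and B, and it is $1$ in case C. In the three cases, this gives
$$(\mu,\delta)=\Bigl(-\frac1r,\ \frac1{2r}\Bigr),\qquad\Bigl(\frac1r-1,\ \frac12-\frac1{2r}\Bigr),\qquad\Bigl(\frac1r-1,\ \frac12-\frac1r\Bigr).$$
Since $r\ge5$, both $\delta$ and $\mu+3\delta$ are positive. Hence
$$\phi(\alpha+\rho T)-\phi(\alpha)\equiv c^pT^2\pmod{\mathfrak m}.$$
In particular, $\alpha$ is the only zero of $\phi'$ in the disc $v(x-\alpha)\ge v(\rho)$. So the $r$ roots of $h$ give distinct discs.

Put $a=(\pi^{-1}+\phi(\alpha))/c^p$, and let $\theta^p-\theta=a$. By (5.1), the substitution $x=\alpha+\rho T$, $y=c(\theta+W)$ gives the reduction
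$$W^p-W=T^2.$$
This curve has genus $(p-1)/2$. Lemma 5.3 applies and gives $g(C)=r(p-1)/2$.

*The action of inertia.* Identify $\mathbb F_p$ with $\mu_p(\overline{\mathbb Q}_\ell)$, and write characters multiplicatively. An element $\sigma\in I_{K(\alpha)}$ translates $W$ by $-(\sigma\theta-\theta)$ and multiplies $T$ by $\chi(\sigma)=\sigma\rho/\rho=\pm1$. On the Tate module of the reduction, each non-trivial character of the translation group occurs once, and $T\mapsto-T$ acts as $-1$.

Put $\psi=\psi_{1/(\pi c^p)}$, a character of $I_K$, and $\eta=\psi_{\phi(\alpha)/c^p}$, a character of $I_{K(\alpha)}$. Lemmas 5.3 and 5.4 give
$$V_\ell(C)\otimes\overline{\mathbb Q}_\ell\,\big|_{I_K}\cong\bigoplus_{j\in\mathbb F_p^\times}\psi^j\otimes M_j,\qquad M_j=\operatorname{Ind}_{I_{K(\alpha)}}^{I_K}(\eta^j\chi).\tag{5.2}$$
We claim that all slopes of $M_j$, that is, its breaks for the upper ramification filtration, equal $s/r$ for an integer $0<s<r$ prime to $r$.

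In cases A and B, the extension $K(\alpha)/K$ is tame, so $M_j$ has the single slope $\operatorname{Sw}(\eta)/r$. In case A we have $\operatorname{Sw}(\eta)=1$. In case B, write $r-1=p^in$ with $p\nmid n$. The coefficient of $\alpha^{1-r}$ in $\phi(\alpha)/c^p$ is congruent modulo $p$ to a root of unity of order prime to $p$. So this element is congruent modulo $\mathfrak m$ to $(\omega\alpha^{-n})^{p^i}$ for some such root of unity $\omega$. Lemma 5.4 gives $\operatorname{Sw}(\eta)=n$, which is prime to $r$.

In case C we have $\operatorname{Sw}(\eta)=r-2$. The discriminant of $K(\alpha)/K$ has valuation $r$, so the permutation representation on the roots of $h$ has Swan conductor one. Consequently $\operatorname{Sw}(M_j)=r-1$.

The wild part of this permutation representation is irreducible, by integrality of Swan conductors. Every $P_K$-orbit of roots has at least $p$ elements, so this part has dimension at least two and slope at most $1/2$.

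Let $\lambda\ge(r-1)/r>1/2$ be the largest slope of $M_j$. The ramification group $I_K^\lambda$ fixes every root of $h$. It therefore acts on $M_j$ through the conjugates of a single character, which is non-trivial by the choice of $\lambda$. So it has no invariants, and all slopes equal $\lambda=(r-1)/r$. This proves the claim.

Every subrepresentation of $M_j$ has integral Swan conductor, so its dimension is divisible by $r$. Thus $M_j$ is irreducible.

*The action of Frobenius.* The character $\psi$ has slope one, while the slopes of $M_j$ are smaller. The summands in (5.2) are therefore the isotypic components for the normal subgroup $I_K^1$.

A Frobenius lift multiplies $c$ by a generator of $\mu_{p-1}$, by the choice of $b$. By Lemma 5.4, it permutes the characters $\psi^j$ transitively, and hence it permutes the summands transitively. So $V_\ell(C)$ is absolutely irreducible. It is wildly ramified, since its slopes equal one. $\square$

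### 5.2. Residue characteristic two

Let $p=2$ and $g\ge1$. Choose a monic polynomial $h\in\mathcal O_K[x]$ of degree $g$ whose reduction is irreducible and different from $x$. Let $\alpha$ be a root, and put $K'=K(\alpha)$. Choose $b\in\mathcal O_{K'}^\times$ such that the reduction of $\alpha^3h'(\alpha)^2/b$ generates $k_{K'}$ over $k$.

The substitution $x=\alpha+z$ identifies $\mathcal O_K[x]/(h^2)$ with $\mathcal O_{K'}[z]/(z^2)$. So there is $B\in\mathcal O_K[x]$ of degree less than $2g$ with $B(\alpha)=b$ and $B'(\alpha)=0$.

The curve below contains in its reduction $g$ conjugate copies of a variant of the elliptic curve used in [Kon, §8.2]. We distinguish their inertia actions by a valuation argument modelled on [Kon, §5.3].

**Proposition 5.6.** *The curve*
$$C:\ y^2=x\,h(x)^2+\frac{64}\pi B(x)$$
*has genus $g$, and $V_\ell(C)$ is wildly ramified and absolutely irreducible.*

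*Proof. The components.* With $x=\alpha+z$, the right side becomes $a_0+a_2z^2+a_3z^3+z^4R(z)$. Here $R$ has integral coefficients, $a_0=64b/\pi$, and
$$a_2\equiv\alpha h'(\alpha)^2,\qquad a_3\equiv h'(\alpha)^2\pmod{\mathfrak m}.$$
Put $Z=a_3z$, $Y=a_3y$ and $a_6=a_3^2a_0$. Omitting the term $z^4R(z)$ gives the elliptic curve
$$E/K':\ Y^2=Z^3+a_2Z^2+a_6.$$
It has $c_4=16a_2^2$ and $\Delta=-64a_2^3a_6-432a_6^2$. Thus $v(\Delta)=12e-1$ and $v(j)=1$, and
$$j/\pi\equiv\alpha^3h'(\alpha)^2/b\pmod{\mathfrak m}.\tag{5.3}$$

Choose a substitution $Z=\lambda^2T+s$, $Y=\lambda^3W+\lambda^2s'T+s''$ that gives $E$ good reduction. Then $v(\lambda)=e-1/12$. The roots of the $3$-division polynomial $3Z^4+4a_2Z^3+12a_6Z+4a_2a_6$ have valuation $2e-1/4$. Non-zero $3$-torsion points have integral $T$-coordinate, so $v(s)=2e-1/4$ as well.

As a polynomial in $T$, the omitted term therefore has coefficients of valuation at least $8e-1$. This exceeds $v(\lambda^6)=6e-1/2$. So the same substitution in $C$ gives the same reduction as for $E$, with the same action of $G_{K'}$.

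The $g$ conjugates of $\alpha$ give distinct valuations, and $g(C)\le g$. By Lemma 5.3, we have $g(C)=g$ and
$$V_\ell(C)\cong\operatorname{Ind}_{G_{K'}}^{G_K}V_\ell(E).$$
Since $K'/K$ is unramified, it suffices to show that the conjugates of $V_\ell(E)$ are wildly ramified, absolutely irreducible and pairwise non-isomorphic as $I_K$-representations.

*Irreducibility.* By the standard parametrisation of $X_0(3)$, the four subgroups of order three in $E$ correspond Galois-equivariantly to the roots of
$$Q_j(u)=u^4+24u^3-ju+3j.$$
This polynomial is Eisenstein, so its roots have valuation $1/4$. For a root $u$, we have
$$Q_j(u+w)/w=w^3+(4u+24)w^2+(6u^2+72u)w+(4u^3+72u^2-j).$$
The Newton polygon shows that distinct roots differ by elements of valuation $1/3$.

The image of inertia in $S_4$ therefore has order divisible by twelve, and so it contains $A_4$. Hence inertia acts on $V_\ell(E)$ wildly, through a finite non-abelian group. In dimension two, such an action is absolutely irreducible.

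*Distinctness.* Let $E'$ be another conjugate of $E$, with invariant $j'$. By (5.3) and the choice of $b$, we have $j'/j\not\equiv1\pmod{\mathfrak m}$.

Suppose that the two inertia representations are isomorphic. Their common kernel cuts out the field $L=K^{\mathrm{nr}}(E[3])=K^{\mathrm{nr}}(E'[3])$, whose degree over $K^{\mathrm{nr}}$ divides $24$ [ST, §2]. This field contains a root $u$ of $Q_j$ and all the roots $u_i'$ of $Q_{j'}$.

Choose a root of unity $\omega\in K^{\mathrm{nr}}$ of odd order with $\omega^4\equiv j'/j\pmod{\mathfrak m}$. Then $\omega\not\equiv1\pmod{\mathfrak m}$. Subtracting $\omega^4Q_j(u)=0$ gives
$$Q_{j'}(\omega u)=24(\omega^3-\omega^4)u^3-(\omega j'-\omega^4j)u+3(j'-\omega^4j).$$
The middle term has valuation $5/4$, and the other two have valuation at least $2$. Thus
$$\sum_{i=1}^4v(\omega u-u_i')=\frac54<\frac43.$$
One summand is smaller than $1/3$, and the ultrametric inequality then makes all four equal. They are therefore equal to $5/16$. This forces $16\mid[L:K^{\mathrm{nr}}]$, a contradiction. $\square$

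## References

[ACV] D. Abramovich, A. Corti and A. Vistoli, *Twisted bundles and admissible covers*, Comm. Algebra 31 (2003).

[BM] J. Bertin and A. Mézard, *Déformations formelles des revêtements sauvagement ramifiés de courbes algébriques*, Invent. Math. 141 (2000).

[Bis] M. Bisatt, *Clusters, inertia, and root numbers*, arXiv:1902.08981.

[CGH] T. Chinburg, R. Guralnick and D. Harbater, *The local lifting problem for actions of finite groups on curves*, Ann. Sci. Éc. Norm. Supér. 44 (2011).

[Chr] P. Chrétien, *Lifting Artin–Schreier covers with maximal wild monodromy*, arXiv:1205.5120.

[CM] P. Chrétien and M. Matignon, *Maximal monodromy in unequal characteristic*, arXiv:1110.1960.

[DM] P. Deligne and D. Mumford, *The irreducibility of the space of curves of given genus*, Publ. Math. IHÉS 36 (1969).

[DDMM] T. Dokchitser, V. Dokchitser, C. Maistret and A. Morgan, *Arithmetic of hyperelliptic curves over local fields*, arXiv:1808.02936.

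[DDM] T. Dokchitser, V. Dokchitser and A. Morgan, *Tate module and bad reduction*, Proc. Amer. Math. Soc. 149 (2021).

[FV] I. Fesenko and S. Vostokov, *Local fields and their extensions*, 2nd ed., Amer. Math. Soc., 2002.

[Kon] A. Konstantinou, *Curves with absolutely irreducible Tate modules over $p$-adic fields*, arXiv:2611.09393.

[LM] C. Lehr and M. Matignon, *Wild monodromy and automorphisms of curves*, Duke Math. J. 135 (2006).

[LL] Q. Liu and D. Lorenzini, *Models of curves and finite covers*, Compositio Math. 118 (1999).

[MW] R. MacKenzie and G. Whaples, *Artin–Schreier equations in characteristic zero*, Amer. J. Math. 78 (1956).

[Nak] S. Nakajima, *$p$-ranks and automorphism groups of algebraic curves*, Trans. Amer. Math. Soc. 303 (1987).

[OW] A. Obus and S. Wewers, *Explicit resolution of weak wild quotient singularities on arithmetic surfaces*, arXiv:1805.09709.

[Ser] J.-P. Serre, *Local fields*, Springer, 1979.

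[ST] J.-P. Serre and J. Tate, *Good reduction of abelian varieties*, Ann. of Math. 88 (1968).

[Spe] H. Spencer, *Wild conductor exponents of curves*, arXiv:2409.12688; *Simply branched covers of curves and wild conductor exponents*, arXiv:2607.24454.
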